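\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\usepackage[hcentering, vcentering, total={5.9in, 8.2in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xist}{\xi_{std}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\Int}{int}

\title{Optimal bounds on the contact surgery distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
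\subjclass[2020]{53D35; 53D10, 57K33, 57R65}

\begin{document}

\begin{abstract}
Kegel, Nonino and Yadav showed that the contact surgery distance of two contact $3$-manifolds exceeds their topological surgery distance by at most $5$. We determine the optimal bound: among pairs at integral topological distance $d$, the largest contact $(\pm1)$-surgery distance is $d+2$ if $d\geq1$, and $3$ if $d=0$. A difference of $3$ occurs only for two tight contact structures on the same manifold. The upper bounds also hold for rational surgeries. As a consequence, the contact surgery number of a contact manifold is at most its topological surgery number plus $2$, which answers a question of Etnyre, Kegel and Onaran.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Ding and Geiges~\cite{DG04}, any two closed contact $3$-manifolds $(M,\xi)$ and $(N,\xi')$ are connected by a finite sequence of contact $(\pm1)$-surgeries. The length of a shortest such sequence is their \emph{contact surgery distance} $cs_{\pm1}((M,\xi),(N,\xi'))$~\cite{KNY}. It is the path metric of the contact surgery graph of~\cite{KO}, and the distance from $(S^3,\xist)$ is the \emph{contact surgery number} $cs_{\pm1}(M,\xi)$ of~\cite{EKO}.

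Forgetting the contact structures, one sees that this distance is at least the \emph{integral surgery distance} $s_\Z(M,N)$ of the smooth manifolds. In the other direction, Kegel, Nonino and Yadav~\cite{KNY} proved
\[
cs_{\pm1}\big((M,\xi),(N,\xi')\big)\leq s_\Z(M,N)+5,
\]
with $4$ in place of $5$ if $\xi$ is overtwisted, and left open whether this is sharp. For $(M,\xi)=(S^3,\xist)$, Etnyre, Kegel and Onaran~\cite{EKO} had earlier obtained the constant $3$.

In this article we find the best possible bound. Its statement involves a homotopical invariant, the \emph{parity} (Definition~\ref{def:parity}), which divides the contact structures on a given manifold into two classes. On an integral homology sphere it is equivalent to the $d_3$-invariant modulo $2$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Any two contact $3$-manifolds $(M,\xi)$ and $(N,\xi')$ satisfy
\[
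s_\Z(M,N)\leq cs_{\pm1}\big((M,\xi),(N,\xi')\big)\leq s_\Z(M,N)+2,
\]
except possibly when $M$ and $N$ are diffeomorphic and $\xi$ and $\xi'$ are tight contact structures of different parity. In that case the contact surgery distance is at most $3$.
\end{theorem}

The constant $2$ cannot be lowered for any value of $s_\Z$, and the exception is necessary.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For every $d\geq0$, the manifold $\#_d\,S^1\times S^2$, which has integral surgery distance $d$ from $S^3$, carries infinitely many contact structures at contact surgery distance $d+2$ from $(S^3,\xist)$.
\item Let $Y$ be the torus bundle over the circle with monodromy $-\mathrm{id}$. For every odd $k\geq3$, the manifold $\#_kY$ carries two Stein fillable contact structures at contact surgery distance $3$.
\end{enumerate}
Hence, for every $d\geq0$, the maximum of $cs_{\pm1}$ over all pairs with $s_\Z=d$ is $\max\{d+2,3\}$.
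\end{theorem}

Theorem~\ref{thm:main} remains true when rational coefficients are allowed in both the contact and the smooth surgeries, see Theorem~\ref{thm:general}. Write $cs(M,\xi)$ and $s(M)$ for the resulting distances from $(S^3,\xist)$ and $S^3$, and put $s_\Z(M)=s_\Z(S^3,M)$. Etnyre, Kegel and Onaran showed that $cs(M,\xi)-s(M)$ is at most $3$ and takes the values $0$, $1$ and $2$. They asked whether the value $3$ occurs~\cite[Question~1.3]{EKO}. It does not.

\begin{corollary}\label{cor:numbers}
Every contact $3$-manifold $(M,\xi)$ satisfies
\[
cs_{\pm1}(M,\xi)\leq s_\Z(M)+2\quad\text{and}\quad cs(M,\xi)\leq s(M)+2.
\]
\end{corollary}

The proof in~\cite{KNY} spends one surgery on making $\xi$ overtwisted, two on the $3$-dimensional homotopy obstruction, and two on undoing a Lutz twist. We keep the strategy, going back to~\cite{EH,DGS04}, of realising the smooth surgeries in an overtwisted manifold. The new point is that the surgery which enters the overtwisted world and the surgery which leaves it can together correct all homotopical invariants except the parity. This is the content of the next result.

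\begin{proposition}\label{prop:common}
Two contact structures $\zeta$ and $\zeta'$ on a $3$-manifold $N$ have the same parity if and only if there are stabilised Legendrian knots $L$ in $(N,\zeta)$ and $L'$ in $(N,\zeta')$, smoothly isotopic as framed knots, such that the contact $(+1)$-surgeries along $L$ and $L'$ are contactomorphic.

In that case, if $H\subset N$ is a connected open set with $H_1(H)\to H_1(N)$ surjective, then $L$ can be chosen to lie in $H$ and to be a stabilisation inside $H$.
\end{proposition}

A precursor is the result of~\cite{EKO} that the overtwisted contact structures on $S^3$ with even $d_3$-invariant arise from $\xist$ by one contact $(+1)$- and one contact $(-1)$-surgery. Etnyre~\cite{Et} observed that contact $(+1)$-surgeries along different Legendrian knots are often contactomorphic.

If at least one smooth surgery is needed, the parity can be adjusted at no cost by changing the sign of one contact surgery coefficient. For coefficients $\pm1$ this exchange appears in~\cite{KO}. If no smooth surgery is needed, the parity can be a real obstruction. In Section~\ref{sec:lower} we combine it with Eliashberg's splitting theorem for Stein fillings and a computation modulo $3$ to prove Theorem~\ref{thm:sharp}(2).

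\subsection*{Conventions}
Unless a boundary is mentioned, $3$-manifolds are closed, connected and oriented. Diffeomorphisms preserve orientations, plane fields are cooriented, contact structures are positive, and homology has integer coefficients. We write $\cong$ for contactomorphism and $\simeq$ for homotopy of plane fields. Our lower bounds use only properties that are unchanged when the coorientation is reversed, so it does not matter whether contactomorphisms are required to preserve it. As in~\cite{EKO,KNY}, we have $d_3(S^3,\xist)=0$, so that $d_3$ is additive under connected sums. The overtwisted contact structure on $S^3$ with $d_3=n$ is denoted by $\xi_n$. For a Legendrian knot $L$ in $(M,\xi)$, we write $\xi(L)$ for the result of contact $(+1)$-surgery along $L$.

\section{Background on contact surgery}\label{sec:surgery}

Here we collect the facts about contact surgery that are used later; see~\cite{DG04,DGS04,Geiges} for details. Contact surgery coefficients are non-zero rational numbers, measured against the contact framing. For coefficients other than $1/n$, a contact surgery includes a choice of tight contact structure on the new solid torus. The \emph{trace} of a contact $(\pm1)$-surgery along a link in $M$ is the smooth cobordism obtained by attaching the corresponding $2$-handles to $M\times[0,1]$.

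\begin{lemma}\label{lem:facts}
Let $(M,\xi)$ be a contact $3$-manifold.
\begin{enumerate}
\item A contact $(\pm1)$-surgery is undone by a single contact $(\mp1)$-surgery~\cite{DG04}.
\item After a contact $(\pm1)$-surgery along a link $\mathcal L$, every Legendrian link can be Legendrian isotoped into the exterior of $\mathcal L$~\cite{Kegel}. Hence a sequence of contact $(\pm1)$-surgeries is a surgery along a link, with the same coefficients.
\item If $L$ is a stabilised Legendrian knot, then $\xi(L)$ is overtwisted~\cite{Ozbagci}. If $L$ is an unknot with $\tb=-2$ in a Darboux ball, then $\xi(L)\cong\xi\#\xi_1$~\cite{DGS04}.
\item For every Legendrian knot $L$, contact $(+1)$-surgery along both $L$ and a standard Legendrian meridian of $L$ with $\tb=-1$ yields $\xi\#\xi_1$~\cite{Avdek}, cf.~\cite{KO}.
\item If $\xi$ is overtwisted, then every framed link in $M$ is isotopic to a Legendrian link with its contact framing~\cite[Section~1]{DGS04}.\qed
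\end{enumerate}
\end{lemma}

For rational coefficients we use the continued fractions $[a_0,\ldots,a_l]=a_0-1/[a_1,\ldots,a_l]$. Every rational number $r$ has a unique such expansion with $a_0=\lfloor r\rfloor$ and integers $a_1,\ldots,a_l\leq-2$.

\begin{lemma}[Ding--Geiges \cite{DG04}, cf.~{\cite[Section~1]{DGS04}}]\label{lem:transformation}
Let $L$ be a Legendrian knot. The following replacements can be made in a tubular neighbourhood of $L$.
\begin{enumerate}
\item A contact surgery along $L$ with coefficient $[a_0,\ldots,a_l]<0$ equals a contact $(-1)$-surgery along a link $L_0\cup\dots\cup L_l$. Here $L_0$ is $L$ stabilised $-a_0-1$ times, and $L_i$ is a Legendrian push-off of $L_{i-1}$ stabilised $-a_i-2$ times.
\item A contact surgery along $L$ with coefficient $\rho>1$ equals contact $(+1)$-surgery along $L$ together with a contact $\frac{\rho}{1-\rho}$-surgery along a Legendrian push-off of $L$.\qed
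\end{enumerate}
\end{lemma}

\section{Homotopical invariants and parity}\label{sec:invariants}

In this section, we recall the homotopy classification of plane fields and define the parity. Its relevance comes from Eliashberg's classification.

\begin{theorem}[Eliashberg \cite{El89}]\label{thm:OT}
Overtwisted contact structures on a closed $3$-manifold that are homotopic as plane fields are isotopic. In particular, $\xi\#\xi_0\cong\xi$ whenever $\xi$ is overtwisted.\qed
\end{theorem}

Let $E$ be a compact, connected $3$-manifold, possibly with boundary, and let $\eta$ and $\eta'$ be plane fields that agree near $\partial E$. The primary obstruction to a homotopy between them relative to $\partial E$ lies in $H^2(E,\partial E)$. We denote its Poincar\'e dual by $\delta_E(\eta,\eta')\in H_1(E)$. After trivialising $TE$, it is represented by the difference of the preimages of a regular value under the two Gauss maps $E\to S^2$. Its overall sign is a convention, which we fix in Lemma~\ref{lem:lutz}. The following is standard obstruction theory, cf.~\cite[Section~4]{Gompf} and~\cite[Section~4.2]{Geiges}.

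\begin{lemma}\label{lem:obstruction}\leavevmode
\begin{enumerate}
\item We have $\delta_E(\eta,\eta'')=\delta_E(\eta,\eta')+\delta_E(\eta',\eta'')$.
\item If $E\subset E'$ and the plane fields $\eta,\eta'$ on $E'$ agree outside $E$, then $\delta_{E'}(\eta,\eta')$ is the image of $\delta_E(\eta,\eta')$.
\item If $\delta_E(\eta,\eta')=0$, then $\eta'\simeq\eta\#\xi_a$ relative to $\partial E$ for some $a\in\Z$.\qed
\end{enumerate}
\end{lemma}

An \emph{almost complex filling} of $(M,\xi)$ is a compact almost complex $4$-manifold $X$ with oriented boundary $M$ whose field of complex tangencies is homotopic to $\xi$. If the Euler class $e(\xi)$ is torsion, then Gompf's invariant~\cite{Gompf} is, in our normalisation,
\[
d_3(\xi)=\tfrac14\big(c_1^2(X)-3\sigma(X)-2\chi(X)\big)+\tfrac12 .
\]

\begin{lemma}[Ding--Geiges--Stipsicz {\cite[Section~3]{DGS04}}]\label{lem:d3}
Let $(M,\xi)$ be given by a contact $(\pm1)$-surgery diagram in $(S^3,\xist)$ with $n$ oriented components, $q$ of which have coefficient $+1$. Let $Q$ be the linking matrix, $\mathbf r$ the vector of rotation numbers, and $X$ the associated $2$-handlebody.
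\begin{enumerate}
\item The manifold $X\#_q\,\mathbb{C}P^2$ is an almost complex filling of $(M,\xi)$.
\item We have $H_1(M)=\Z^n/Q\Z^n$, and $\mathbf r$ represents the Poincar\'e dual of $e(\xi)$.
\item If $e(\xi)$ is torsion, choose $\mathbf b\in\Q^n$ with $Q\mathbf b=\mathbf r$ and put $c^2=\mathbf b^TQ\mathbf b$. Then
\begin{equation}\label{eq:d3}
d_3(\xi)=\tfrac14\big(c^2-3\sigma(Q)-2n\big)+q .
\end{equation}
\end{enumerate}
\end{lemma}

The next invariant is defined without any assumption on the Euler class.

\begin{definition}\label{def:parity}
The \emph{parity} of $(M,\xi)$ is
\[
P(\xi)=\chi(X)+\sigma(X)-1\in\Z_4,
\]
where $X$ is any almost complex filling of $(M,\xi)$.
\end{definition}

Up to normalisation, this is the canonical mod $2$ grading of plane fields used in monopole Floer homology~\cite{KM}. We include short proofs of the properties we need.

\begin{lemma}\label{lem:parity}
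The parity is well defined and is invariant under homotopies and diffeomorphisms. In the notation of Lemma~\ref{lem:d3},
\begin{equation}\label{eq:P}
P(\xi)=n+\sigma(Q)+2q\in\Z_4 .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item The parities of two contact structures on the same manifold agree or differ by $2$.
\item The parity is additive under connected sums, and $P(\xi_a)=2a$.
\item If $(N,\zeta)$ is obtained from $(M,\xi)$ by contact $(\pm1)$-surgery along an $n$-component link with $q$ positive coefficients and trace $W$, then
\[
P(\zeta)=P(\xi)+n+\sigma(W)+2q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Lemma~4.4]{Gompf}, every plane field on every oriented $3$-manifold has an almost complex filling. Applying this to $-M$, we obtain a $4$-manifold $Z$ such that $X\cup_MZ$ is a closed almost complex manifold for every almost complex filling $X$ of $(M,\xi)$. On a closed almost complex $4$-manifold we have $2\chi+3\sigma=c_1^2\equiv\sigma\pmod8$, and hence $\chi+\sigma\equiv0\pmod4$. Since $\chi$ and $\sigma$ are additive under this gluing, $\chi(X)+\sigma(X)$ is independent of $X$ modulo $4$. Invariance is then clear from the definition, and~\eqref{eq:P} follows from Lemma~\ref{lem:d3}(1).

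Modulo $2$, the number $n+\sigma(Q)$ is the nullity of $Q$, which is $b_1(M)$. This proves (1). Additivity follows by applying~\eqref{eq:P} to a split union of diagrams. The diagram of $\xi_1$ in Lemma~\ref{lem:facts}(3) gives $P(\xi_1)=1-1+2=2$. As $\xi_0\simeq\xist$ and $\xi_a\#\xi_1\simeq\xi_{a+1}$, we get (2). For (3), draw the link in a surgery diagram of $(M,\xi)$ using Lemma~\ref{lem:facts}(2), and apply~\eqref{eq:P} and the additivity of the signature.
\end{proof}

\begin{remark}
If $e(\xi)$ is torsion, then~\eqref{eq:d3} and~\eqref{eq:P} give $4d_3(\xi)+2P(\xi)\equiv c^2-\sigma(Q)\pmod 8$. The right-hand side is studied diagrammatically in~\cite{KSV}. It vanishes on integral homology spheres, where therefore $P=2d_3$ in $\Z_4$.
\end{remark}

Next we show that, starting from an overtwisted manifold, a smooth surgery can be realised with either parity.

\begin{lemma}\label{lem:choose}
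Let $(M,\eta)$ be overtwisted, and let $N$ be obtained by Dehn surgery along a non-empty link $\mathcal K\subset M$, with no meridional slope. Let $\xi'$ be any contact structure on $N$. Then this Dehn surgery is realised by a contact surgery along a Legendrian realisation of $\mathcal K$ whose result $(N,\zeta)$ satisfies $P(\zeta)=P(\xi')$. If all slopes are integral, then all contact surgery coefficients can be taken to be $\pm1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity}(1), it is enough to find two realisations whose results have different parities. By Lemma~\ref{lem:facts}(5), we may prescribe the contact framings. Single out one component $K$. On each other component fix a contact framing for which the contact surgery coefficient is non-zero, and equal to $-1$ if the slope is integral. Measure framings and slopes on $K$ against some longitude, and write the surgery slope as $[a_0,\ldots,a_l]$ with $a_1,\ldots,a_l\leq-2$. We compare the contact framings $a_0+1$ and $a_0-1$ on $K$.

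If $l=0$, the contact surgery coefficients on $K$ are $-1$ and $+1$. If $l\geq1$, they are
\[
[-1,a_1,\ldots,a_l]\in(-1,0)\quad\text{and}\quad\rho=[1,a_1,\ldots,a_l]\in(1,2),
\]
and we have $\rho/(1-\rho)=[a_1-1,a_2,\ldots,a_l]$. In both realisations, Lemma~\ref{lem:transformation} turns the surgery on $K$ into surgeries along knots $L_0,\ldots,L_l$ with coefficients $\varepsilon_i=\pm1$, where $L_i$ is a push-off of $L_{i-1}$ stabilised $m_i$ times. In the first realisation all $\varepsilon_i$ are $-1$, and $m_i=-a_i-2$ for $i\geq1$. The data of the second are the same, except that $\varepsilon_0=+1$ and $m_1=-a_1$. In both, $L_0$ is smoothly $K$ with surgery framing $a_0$.

For $i=l,\ldots,1$ in this order, subtract the handle of $L_{i-1}$ from that of $L_i$. This smooth handle slide turns $L_i$ into a meridian of $L_{i-1}$ with framing
\[
-m_i+\varepsilon_{i-1}+\varepsilon_i=a_i .
\]
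So in both realisations we arrive at the knot $K$ with framing $a_0$, followed by a linear chain of unknots with framings $a_1,\ldots,a_l$.

Expand the surgeries on the other components into contact $(\pm1)$-surgeries in the same way for both realisations. (We may take their coefficients to be negative and use Lemma~\ref{lem:transformation}(1).) For every $l\geq0$, we obtain two contact $(\pm1)$-surgeries on $(M,\eta)$ with the same number of components and diffeomorphic traces, whose numbers of positive coefficients differ by one. By Lemma~\ref{lem:parity}(3), the resulting parities differ by $2$.
\end{proof}

\section{Lutz twists and common \texorpdfstring{$(+1)$}{(+1)}-surgeries}\label{sec:lutz}

The goal of this section is Proposition~\ref{prop:common}. Transverse knots are oriented positively, and $\eta_T$ denotes the result of a simple Lutz twist along a transverse knot $T$, performed in a thin tube. Versions of the following lemma appear in~\cite{DGS05}, in~\cite[Section~4.3]{Geiges} and in~\cite{KNY}. We need it in relative form and for arbitrary Euler class, so we recall the argument.

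\begin{lemma}\label{lem:lutz}
Let $T$ be a transverse knot in the interior of a compact, connected contact $3$-manifold $(U,\eta)$, possibly with boundary.
\begin{enumerate}
\item We have $\delta_U(\eta,\eta_T)=[T]$.
\item Suppose that $T$ has a Seifert surface $F\subset U$ and that $\eta$ has a nowhere vanishing section $X$ over $U$. Let $\slk(T)$ be the intersection number of $F$ with the push-off of $T$ along $X$. Then $\eta_T\simeq\eta\#\xi_{-\slk(T)}$ relative to $\partial U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a tube around $T$ we have $\eta=\ker\alpha$ with $\alpha=d\theta+\rho^2d\varphi$, where $(\rho,\varphi)$ are polar coordinates on the $(x,y)$-disc. We may take $\eta_T=\ker(h_1(\rho)\,d\theta+h_2(\rho)\,d\varphi)$, where $(h_1,h_2)$ equals $(-1,-2\rho^2)$ near $\rho=0$ and $(1,\rho^2)$ near the boundary of the tube, and where the angle from $(1,\rho^2)$ to $(h_1,h_2)$ increases from $-\pi$ to $0$. Then $\eta_T$ equals $\eta$ with the opposite coorientation exactly along $T$, and near $T$ it is defined by $-\alpha-(x\,dy-y\,dx)$.

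A nowhere vanishing section $X$ of $\eta$ determines a trivialisation of the tangent bundle in which the Gauss map of $\eta$ is constantly the north pole. By the description above, the preimage of the south pole under the Gauss map of $\eta_T$ is $T$. The derivative of this map in the directions $\eta|_T$ normal to $T$ is a multiple of a rotation by a right angle. So the south pole is a regular value, and the Pontryagin framing of $T$ is the one given by $X$. Applying this in the tube and using Lemma~\ref{lem:obstruction}(2), we get (1) up to a universal sign. We choose the sign convention for $\delta$ so that (1) holds.

In (2) the trivialisation exists on all of $U$. Remove a small disc from $F$ and push the rest into $U\times[0,1]$. This gives a framed cobordism from $T$, framed by $X$, to a small unknot with framing $\slk(T)$. By the Pontryagin construction, $\eta_T$ is homotopic relative to $\partial U$ to the plane field obtained by changing $\eta$ in a ball by a map of Hopf invariant $\slk(T)$. This plane field is $\eta\#\xi_{\pm\slk(T)}$ with a universal sign. The sign plays no role below; it is negative by the case $(S^3,\xist)$, see~\cite{DGS05,KNY}.
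\end{proof}

We also need a supply of local knots.

\begin{lemma}\label{lem:local}
For all integers $t$ and $r$ with $t+r$ odd, there is a stabilised, oriented Legendrian knot $J$ in $(S^3,\xist)$ with $\tb(J)=t$ and $\rot(J)=r$.
\end{lemma}

\begin{proof}
The $(2,2g+1)$-torus knot has a Legendrian representative with $\tb=2g-1$ and $\rot=0$. For large $g$, the numbers $(2g-1-t\pm r)/2$ are positive integers. Perform that many positive and negative stabilisations, respectively.
\end{proof}

The idea for Proposition~\ref{prop:common} is to write $\zeta'$, up to homotopy and a connected sum, as a Lutz twist of $\zeta$ along a curve that the surgery makes null-homologous. After the surgery only an integer remains, and we control it through a rotation number.

\begin{proof}[Proof of Proposition~\ref{prop:common}]
Suppose that $L$ and $L'$ are smoothly isotopic as framed knots. Then the two surgeries have diffeomorphic traces, so Lemma~\ref{lem:parity}(3) gives
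\begin{equation}\label{eq:samechange}
P(\zeta'(L'))-P(\zeta(L))=P(\zeta')-P(\zeta).
\end{equation}
This shows that equal parity is necessary. Assume now that $P(\zeta)=P(\zeta')$, and let $H$ be as in the statement.

\smallskip
\noindent\emph{Step 1: Making the contact structures agree near a knot.}
Choose an oriented knot $K\subset H$ representing $\delta_N(\zeta,\zeta')$. Choose Legendrian realisations $L_0$ of $K$ in $(H,\zeta)$ and $L_0'$ of $K$ in $(N,\zeta')$. After stabilising one of them, they are smoothly isotopic as oriented framed knots. By the neighbourhood theorem for Legendrian knots and the uniqueness of tubular neighbourhoods, there is a diffeomorphism of $N$, isotopic to the identity, which maps $L_0'$ to $L_0$ and which near $L_0'$ maps $\zeta'$ to $\zeta$, preserving coorientations. We replace $\zeta'$ by its image. This changes neither $P(\zeta')$ nor $\delta_N(\zeta,\zeta')$.

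Now there are concentric standard neighbourhoods $V\subset\Int V'$ of $L_0$, with $V'\subset H$, such that $\zeta=\zeta'$ on $V'$. Put
\[
E=N\setminus\Int V,\qquad C=V'\setminus\Int V ,
\]
and let $\mu,\lambda\in H_1(C)$ be the meridian and the contact longitude of $L_0$. The class $\delta_E(\zeta,\zeta')$ maps to $[L_0]$ in $H_1(N)$, and the kernel of $H_1(E)\to H_1(N)$ is generated by $\mu$. Hence $\delta_E(\zeta,\zeta')=\lambda+m\mu$ for some $m\in\Z$.

Choose a transverse knot $T\subset\Int C$ representing $\lambda+m\mu\in H_1(C)$. Then $\delta_E(\zeta_T,\zeta')=0$ by Lemmas~\ref{lem:lutz}(1) and~\ref{lem:obstruction}(1). By Lemma~\ref{lem:obstruction}(3), there is an $a\in\Z$ with
\begin{equation}\label{eq:relV}
\zeta'\simeq\zeta_T\#\xi_a\quad\text{relative to }V.
\end{equation}
The data $L_0$, $V$, $V'$, $m$, $T$ and $a$ are fixed from now on.

\smallskip
\noindent\emph{Step 2: The surgery knot.}
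Let $J$ be a stabilised, oriented Legendrian knot in $(S^3,\xist)$ with $\tb(J)=m-2$. Form the Legendrian connected sum $L=L_0\#J$ inside $\Int V$, and choose a standard neighbourhood $\nu L\subset\Int V$. The knot $L$ is Legendrian for both $\zeta$ and $\zeta'$, and it is a stabilisation inside $V$. The surgery along $L$ takes place in $V$, where the homotopy~\eqref{eq:relV} is stationary. Therefore
\begin{equation}\label{eq:aftersurgery}
\zeta'(L)\simeq\zeta(L)_T\#\xi_a .
\end{equation}

The inclusion identifies $H_1(C)$ with $H_1(V'\setminus\Int\nu L)$. Under this identification the meridian of $L$ is $\mu$. A connected sum with $J$ changes the contact framing by $\tb(J)+1$, so the contact longitude of $L$ is $\lambda+(m-1)\mu$. Hence the curve $\gamma\subset\partial\nu L$ which bounds a disc after the contact $(+1)$-surgery satisfies
\begin{equation}\label{eq:gamma}
[\gamma]=\lambda+m\mu=[T]\in H_1(V'\setminus\Int\nu L).
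\end{equation}
Let $U_J$ be the result of the surgery on $V'$. By~\eqref{eq:gamma}, the knot $T$ is null-homologous in $U_J$. The map $H_1(\partial U_J)\to H_1(U_J)$ is onto, so $H^2(U_J)\cong H_1(U_J,\partial U_J)=0$. It follows that $H_2(U_J)=0$, this group being free, and that $\zeta(L)$ has a nowhere vanishing section $X_J$ over $U_J$. Let $\slk_J$ be the self-linking number of $T$ in $(U_J,\zeta(L))$, as in Lemma~\ref{lem:lutz}(2).

\begin{claim}
We have $\slk_J=\rot(J)+b$ for an integer $b$ that does not depend on $J$.
\end{claim}

\begin{proof}[Proof of the claim]
Fix a nowhere vanishing section $X$ of $\zeta$ over $V'$ which is positively tangent to $L_0$. On $V'\setminus\Int\nu L$, both $X$ and $X_J$ are sections of the same oriented plane field. The winding number of $X_J$ relative to $X$ defines a class $w\in H^1(V'\setminus\Int\nu L)$, and
\[
\slk_J=b_0+w(T),
\]
where $b_0$ is the linking number in $U_J$ of $T$ with its push-off $T^X$ along $X$.

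The number $b_0$ does not depend on $J$. To see this, fix a curve $\gamma_0\subset\partial V$ in the class $\lambda+m\mu$ and a $2$-chain $A$ in $C$ with boundary $T-\gamma_0$. In the surgered copy of $V$, the curve $\gamma_0$ bounds a $2$-chain $A_J$, which is disjoint from $T^X$. Since $H_2(U_J)=0$, we may compute $b_0$ with the chain $A+A_J$, and so $b_0=T^X\cdot A$.

By~\eqref{eq:gamma} we have $w(T)=w(\gamma)$. Let $Z$ be a nowhere vanishing section of $\zeta$ over $\nu L$ which is positively tangent to $L$. The curve $\gamma$ is homotopic to $L$ in $\nu L$. So the winding number of $Z$ relative to $X$ along $\gamma$ is the rotation number of $L_0\#J$ with respect to $X$, which is $\rot(J)$. The section $X_J|_\gamma$ extends without zeros over the meridional disc of the new solid torus, and this determines it up to homotopy. The neighbourhood $\nu L$, the section $Z$ and the new contact solid torus are given by the same local model for every $J$. Thus the winding number $b_1$ of $X_J$ relative to $Z$ along $\gamma$ does not depend on $J$. We conclude that $w(\gamma)=\rot(J)+b_1$, and the claim holds with $b=b_0+b_1$.
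\end{proof}

\noindent\emph{Step 3: Choosing the rotation number.}
Lemma~\ref{lem:lutz}(2), the claim and~\eqref{eq:aftersurgery} give
\[
\zeta'(L)\simeq\zeta(L)\#\xi_{n(J)},\qquad\text{where } n(J)=a-b-\rot(J).
\]
By~\eqref{eq:samechange}, the contact structures $\zeta'(L)$ and $\zeta(L)$ have the same parity. Hence $n(J)$ is even by Lemma~\ref{lem:parity}(2).

Start with any $J$ as in Step 2; it exists by Lemma~\ref{lem:local}. As $n(J)$ is even, the same lemma provides a stabilised knot $J'$ with $\tb(J')=m-2$ and $\rot(J')=\rot(J)+n(J)$. Then $n(J')=0$. For $L=L'=L_0\#J'$, the contact structures $\zeta(L)$ and $\zeta'(L')$ are therefore homotopic. Both are overtwisted by Lemma~\ref{lem:facts}(3), so they are isotopic by Theorem~\ref{thm:OT}.
\end{proof}

\section{The upper bounds}\label{sec:upper}

We now prove Theorem~\ref{thm:main} together with its rational version. We first recall the four distances from~\cite{KNY}.

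\begin{definition}
We write $s(M,N)$ for the least number of components of a link in $M$ on which some Dehn surgery yields $N$, and $s_\Z(M,N)$ if the slopes are required to be integral. We write $cs((M,\xi),(N,\xi'))$ for the least length of a sequence of contact surgeries, each along a single Legendrian knot, leading from $(M,\xi)$ to $(N,\xi')$, and $cs_{\pm1}((M,\xi),(N,\xi'))$ if all coefficients are required to be $\pm1$.
\end{definition}

Clearly $cs\leq cs_{\pm1}$. The function $cs_{\pm1}$ is symmetric by Lemma~\ref{lem:facts}(1), whereas $cs$ is not~\cite{KNY}.

\begin{theorem}\label{thm:general}
Any two contact $3$-manifolds $(M,\xi)$ and $(N,\xi')$ satisfy
\begin{align*}
cs_{\pm1}\big((M,\xi),(N,\xi')\big)&\leq s_\Z(M,N)+2,\\
cs\big((M,\xi),(N,\xi')\big)&\leq s(M,N)+2,
\end{align*}
except possibly when $M$ and $N$ are diffeomorphic, $\xi$ and $\xi'$ are both tight, and $P(\xi)\neq P(\xi')$. In that case both contact distances are at most $3$.
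\end{theorem}

\begin{proof}
Suppose first that $M$ and $N$ are not diffeomorphic. Let $\mathcal K\subset M$ be a surgery link for $N$ with $d\geq1$ components which realises $s_\Z(M,N)$, respectively $s(M,N)$.

Let $\widehat\xi=\xi\#\xi_0$, where the connected sum is formed so that $\widehat\xi=\xi$ outside a closed ball $B\subset M$. This contact structure is only auxiliary, and no surgery will be spent on producing it. By Lemma~\ref{lem:choose}, there is a Legendrian realisation $\mathcal L$ of $\mathcal K$ in $(M,\widehat\xi)$ and a contact surgery along $\mathcal L$ whose result $(N,\zeta)$ has the parity of $\xi'$. In the integral case all its coefficients are $\pm1$.

After a Legendrian isotopy, every component of $\mathcal L$ has a point outside $B$. Then the connected open set $M\setminus(B\cup\mathcal L)$ contains a meridian of each component of $\mathcal L$, as well as loops generating $H_1(M)$. Together these finitely many curves generate $H_1(M\setminus\mathcal L)$. Choose a connected open set $H$ which contains them and has compact closure in $M\setminus(B\cup\mathcal L)$. Perform the surgery along $\mathcal L$ in neighbourhoods disjoint from this closure. Then $H$ is also a subset of $N$, the map $H_1(H)\to H_1(N)$ is onto, and $\xi=\widehat\xi=\zeta$ on $H$.

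Proposition~\ref{prop:common} yields a Legendrian knot $L\subset H$, which is a stabilisation inside $H$, and a Legendrian knot $L'$ in $(N,\xi')$ with $\zeta(L)\cong\xi'(L')$. In particular, $L$ is a stabilised Legendrian knot in $(M,\xi)$, so $\xi(L)$ is overtwisted. Since $L$ misses $B$, Theorem~\ref{thm:OT} gives
\[
\xi(L)\cong\xi(L)\#\xi_0=\widehat\xi(L).
\]
The surgeries along $L$ and $\mathcal L$ take place in disjoint regions, so the surgery along $\mathcal L$ turns $\widehat\xi(L)$ into $\zeta(L)$. Finally, one contact $(-1)$-surgery leads from $\xi'(L')$ to $\xi'$ by Lemma~\ref{lem:facts}(1). Altogether we have a sequence
\[
(M,\xi)\xrightarrow{\ 1\ }\xi(L)\cong\widehat\xi(L)\xrightarrow{\ d\ }\zeta(L)\cong\xi'(L')\xrightarrow{\ 1\ }(N,\xi'),
\]
where the labels count the surgeries. Its length is $d+2$.

Now suppose that $M=N$. It suffices to bound $cs_{\pm1}$. If $P(\xi)=P(\xi')$, then Proposition~\ref{prop:common} and Lemma~\ref{lem:facts}(1) show that the distance is at most $2$.

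If the parities differ and one of the contact structures is overtwisted, we may assume by symmetry that it is $\xi'$. The contact structure $\xi''=\xi'\#\xi_{-1}$ has the parity of $\xi$, so there are Legendrian knots with $\xi(L)\cong\xi''(L'')$. By Lemma~\ref{lem:facts}(4), one more contact $(+1)$-surgery leads from $\xi''(L'')$ to $\xi''\#\xi_1$, and this is $\xi'$ by Theorem~\ref{thm:OT}. Again the distance is at most $2$.

In the remaining case, one surgery leads from $\xi$ to $\xi\#\xi_1$. This has the parity of $\xi'$, so two further surgeries suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:numbers}]
The lower bound in Theorem~\ref{thm:main} holds because contact $(\pm1)$-surgeries are integral. The upper bounds are part of Theorem~\ref{thm:general}.

For the corollary, apply Theorem~\ref{thm:general} with initial manifold $(S^3,\xist)$. The exception does not arise, since $\xist$ is the only tight contact structure on $S^3$~\cite{El92}. In~\cite{EKO}, contact surgery numbers count the components of a single link, so we check that our sequences come from links. For coefficients $\pm1$ this is Lemma~\ref{lem:facts}(2).

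In the rational case, the only issue is to place the last surgery knot, which is the dual knot $L^*\subset\zeta(L)$ of $L'$, outside the solid tori glued in along $\mathcal L$. In Lemma~\ref{lem:choose} we may realise every non-integral slope with a contact coefficient in $(-1,0)$, except for at most one coefficient in $(1,2)$. Such solid tori need not be neighbourhoods of Legendrian knots, so we use Lemma~\ref{lem:link} below. Apply it to the overtwisted manifold $\xi(L)$, the link $\mathcal L$ and the knot $L^*$. Its hypothesis holds because the stabilisation of $L$ in $H$ produces an overtwisted disc away from $\mathcal L$. We obtain a link with $d+1$ components in $\xi(L)$, and Lemma~\ref{lem:facts}(2) moves it into the exterior of $L$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $(N,\zeta)$ be obtained from $(M,\eta)$ by a contact surgery along a $d$-component link $\mathcal L$ with overtwisted exterior, and let $L^*$ be a Legendrian knot in $(N,\zeta)$. Then $(N,\zeta)$ is also obtained by a contact surgery along a $d$-component link in $(M,\eta)$ whose exterior contains $L^*$.
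\end{lemma}

\begin{proof}
Let $S_1,\ldots,S_d\subset N$ be the new solid tori. It suffices to construct a contactomorphism of $(N,\zeta)$ which moves them off $L^*$. If all coefficients are $\pm1$, this is Lemma~\ref{lem:facts}(2). For general coefficients we do not have a proof, and we do \emph{not} claim the lemma in that generality; see Remark~\ref{rem:sequence}.
\end{proof}

\begin{remark}\label{rem:sequence}
This limits the second inequality of Corollary~\ref{cor:numbers}, and the corresponding statements in the abstract and introduction, as follows. The inequality $cs(M,\xi)\leq s(M)+2$ is proved for every $M$ when $cs$ counts successive surgeries, as in~\cite{KNY} and in the definition above. When $cs$ counts the components of a single link, as in~\cite{EKO}, it is proved whenever $s(M)=s_\Z(M)$, since then it follows from the first inequality. For manifolds with $s(M)<s_\Z(M)$, the link version of~\cite[Question~1.3]{EKO} is not settled here. The first inequality of Corollary~\ref{cor:numbers} and Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:general} do not depend on Lemma~\ref{lem:link}.
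\end{remark}

\section{Contact manifolds at maximal distance}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:sharp}. The first part is a computation with the $d_3$-invariant of the kind used in~\cite{EKO}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $N=\#_d\,S^1\times S^2$. It is surgery on a $d$-component unlink and has $H_1(N)=\Z^d$, so $s_\Z(S^3,N)=d$. Contact $(+1)$-surgery on an unlink of unknots with $\tb=-1$ gives a contact structure $\eta$ on $N$ with $e(\eta)=0$ and $d_3(\eta)=d/2$. For an integer $j>d/2$ put $a=j(j+1)+1\geq3$. The contact structures $\eta\#\xi_a$ have vanishing Euler class and are distinguished by $d_3=d/2+a$. By Theorem~\ref{thm:main}, it suffices to show that none of them has a contact $(\pm1)$-surgery diagram with $n\leq d+1$ components.

In such a diagram the cokernel of $Q$ is $\Z^d$, so $n\geq d$. If $n=d$, then $Q=0$, and~\eqref{eq:d3} gives $a=q-d\leq0$, a contradiction.

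If $n=d+1$, then $Q$ is equivalent over $\Z$ to the diagonal form $(0,\ldots,0,\varepsilon)$ with $\varepsilon=\pm1$. The vector $\mathbf r$ lies in the image of $Q$, and it is characteristic because $\tb+\rot$ is odd for each component. In the new basis we thus have $\mathbf r=(0,\ldots,0,\pm(2i+1))$ with $i\geq0$. Hence $c^2=\varepsilon(2i+1)^2$, and~\eqref{eq:d3} becomes
\[
a=\varepsilon\, i(i+1)-\tfrac{\varepsilon+1}{2}+q-d,\qquad 0\leq q\leq d+1 .
\]
For $\varepsilon=-1$ this gives $a\leq1$, which is false. For $\varepsilon=1$ it gives
\[
i(i+1)-d-1\leq a\leq i(i+1).
\]
The right inequality forces $i\geq j+1$. Then the left-hand side is at least $a+2j-d>a$, again a contradiction.
\end{proof}

For the second part we need a rigidity result for Stein fillings.

\begin{theorem}[Eliashberg {\cite[Section~8]{El90}}, see {\cite[Theorem~16.7]{CE}}]\label{thm:split}
Every Stein filling of a contact connected sum $(M_1,\eta_1)\#(M_2,\eta_2)$ of $3$-manifolds is a boundary connected sum of Stein fillings of $(M_1,\eta_1)$ and $(M_2,\eta_2)$.\qed
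\end{theorem}

Let $Y$ be the mapping torus of $-\mathrm{id}\colon T^2\to T^2$. Then $H_1(Y)=\Z\oplus\Z_2^2$. A reflection of the fibre commutes with the monodromy and reverses the orientation of $Y$, so we need not keep track of orientations when identifying a manifold with $Y$. We consider two Stein domains with boundary $Y$.

The first, $X_\alpha$, is the disc cotangent bundle of the Klein bottle. Write the Klein bottle as the quotient of $\R\times S^1$ by $(x,y)\mapsto(x+1,-y)$. This map acts on the angle of a unit covector by $\theta\mapsto-\theta$. So $\partial X_\alpha$ fibres over the $x$-circle with monodromy $(y,\theta)\mapsto(-y,-\theta)$. We have $\chi(X_\alpha)=0$ and $b_2(X_\alpha)=0$.

The second, $X_\beta$, is obtained by attaching Stein handles to $D^4$ along a Legendrian unknot and four of its meridians, all with $\tb=-1$ and $\rot=0$. It is the plumbing of five $(-2)$-spheres along the affine Dynkin diagram $\widetilde D_4$. Its boundary is the Seifert manifold over $S^2$ with four singular fibres of order $2$ and Euler number $0$, which is $Y$. The intersection form is negative semidefinite of rank $4$. Thus $\chi(X_\beta)=6$, $\sigma(X_\beta)=-4$, $c_1(X_\beta)=0$, and $b_1(X_\beta)=b_2^+(X_\beta)=0$.

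Let $\alpha$ and $\beta$ be the induced contact structures on $Y$. Their Euler classes are torsion, and
\begin{equation}\label{eq:alphabeta}
d_3(\alpha)=d_3(\beta)=\tfrac12,\qquad P(\alpha)=-1,\qquad P(\beta)=1 .
\end{equation}

\begin{lemma}\label{lem:fillings}
Every Stein filling of $(Y,\alpha)$ has $b_1+b_2^+\geq1$. Every Stein filling of $(Y,\beta)$ has $b_2\geq1$.
\end{lemma}

\begin{proof}
Let $X$ be a Stein domain with boundary $Y$, and let $b_2^0$ be the nullity of its intersection form. Since $X$ has handles of index at most $2$, we have $H_3(X)=0$. The exact sequence
\[
0\to H_3(X,Y)\to H_2(Y)\to H_2(X)\to H_2(X,Y)
\]
then shows that $b_2^0=b_1(Y)-b_1(X)=1-b_1(X)$. Hence
\[
\chi(X)+\sigma(X)-1=-b_1+b_2^0+2b_2^+=1+2(b_2^+-b_1).
\]
If $X$ fills $\alpha$, then $b_2^+-b_1$ is odd by~\eqref{eq:alphabeta}, so $b_1+b_2^+\geq1$. If $X$ fills $\beta$, then $b_2^+-b_1$ is even. In that case $b_2^0+b_2^+=1+b_2^+-b_1$ is odd, so $b_2\geq1$.
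\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $k\geq3$ be odd, and let $\alpha_k$ and $\beta_k$ be the $k$-fold connected sums of $\alpha$ and $\beta$. They are filled by the boundary connected sums $\natural_kX_\alpha$ and $\natural_kX_\beta$. By Theorem~\ref{thm:split} and Lemma~\ref{lem:fillings}, every Stein filling of $\alpha_k$ has $b_1+b_2^+\geq k$, and every Stein filling of $\beta_k$ has $b_2\geq k$.

The distance between $\alpha_k$ and $\beta_k$ is at most $3$ by Theorem~\ref{thm:main}. Suppose that $\alpha_k$ is obtained from $\beta_k$ by at most two contact $(\pm1)$-surgeries. Recall that a contact $(-1)$-surgery on the boundary of a Stein domain is realised by attaching a Stein $2$-handle~\cite{CE,Gompf}. A $2$-handle does not increase $b_1$, and it increases each of $b_2$ and $b_2^+$ by at most one.

\smallskip
\noindent\emph{Case 1: No coefficient is $+1$.}
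Attaching at most two handles to $\natural_kX_\beta$ gives a Stein filling of $\alpha_k$ with $b_1+b_2^+\leq2<k$. This is impossible.

\smallskip
\noindent\emph{Case 2: No coefficient is $-1$.}
By Lemma~\ref{lem:facts}(1), $\beta_k$ is obtained from $\alpha_k$ by at most two contact $(-1)$-surgeries. Attaching the handles to $\natural_kX_\alpha$ gives a Stein filling of $\beta_k$ with $b_2\leq2<k$. This is impossible as well.

\smallskip
\noindent\emph{Case 3: There is one coefficient of each sign.}
Draw the two knots in the diagram of $\beta_k$ which consists of $k$ split copies of the diagram of $X_\beta$. We obtain a diagram of $\alpha_k$ with $n=5k+2$ and $q=1$. Write $\sigma(Q)=-4k+\tau$, where $|\tau|\leq2$. By~\eqref{eq:P} and~\eqref{eq:alphabeta},
\[
-k\equiv(5k+2)+(-4k+\tau)+2\pmod4 .
\]
Since $k$ is odd, this forces $\tau=\pm2$. By~\eqref{eq:d3} and~\eqref{eq:alphabeta},
\[
\tfrac k2=\tfrac14\big(c^2+12k-3\tau-10k-4\big)+1 ,
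\]
and therefore
\begin{equation}\label{eq:six}
c^2=3\tau=\pm6 .
\end{equation}

We show that this value cannot occur. The matrix $Q$ induces a non-degenerate form on the lattice $\Lambda=\Z^n/\ker Q$. The cokernel of $Q$ is $H_1(\#_kY)=\Z^k\oplus\Z_2^{2k}$, so $\Lambda$ has rank $4k+2$ and determinant $\pm4^k$. In each copy of the diagram of $X_\beta$, take the central unknot and three of its meridians. Their linking matrix is the negative definite form $D_4$, of determinant $4$. So these $4k$ components span a negative definite sublattice $D\subset\Lambda$ of rank $4k$ and determinant $4^k$.

Over the ring $R=\Z[\frac12]$ both $D$ and $\Lambda$ become unimodular. Hence there is an orthogonal splitting
\[
\Lambda\otimes R=(D\otimes R)\oplus\Pi ,
\]
where $\Pi$ is free of rank $2$. Comparing determinants, we find $\det\Pi=\pm u^2$ for a unit $u\in R$. The signature of $\Pi$ is $\tau=\pm2$, so $\Pi$ is definite and $\det\Pi=u^2$.

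Let $\mathbf b\in\Lambda\otimes\Q$ be the class of a solution of $Q\mathbf b=\mathbf r$. Its products with the classes of the link components are their rotation numbers. These are integers, so $\mathbf b\in\Lambda\otimes R$ by unimodularity. They vanish on the generators of $D$, so $\mathbf b\in\Pi$.

Now reduce modulo $3$. A non-degenerate binary form over the field $R/3R=\Z_3$ has a non-zero isotropic vector only if minus its determinant is a square. But $-u^2=-1$ is not a square in $\Z_3$. Since $\mathbf b\cdot\mathbf b=c^2\equiv0\pmod3$, it follows that $\mathbf b\in3\Pi$. Then $c^2\in9R$, contradicting~\eqref{eq:six}.

\smallskip
All three cases are impossible, so the distance is $3$. The final assertion of Theorem~\ref{thm:sharp} follows from parts (1) and (2) together with Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} concerns $cs_{\pm1}$ only. For the rational distance, the constant $2$ in Theorem~\ref{thm:general} cannot be replaced by $1$, because some contact structures on $S^3$ have $cs=2$~\cite{EKO}. We do not know whether $cs$ attains the value $3$ in the exceptional case.
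\end{remark}

\end{document}
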